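\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{1\text{-}\mathrm{Aut}^+_k}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\HO}{\mathbf{H}_{\Omega}k}
\newcommand{\free}[1]{k\langle\!\langle #1\rangle\!\rangle}
\newcommand{\up}{\mathord{\uparrow}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
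\newtheorem{corollary}[definition]{Corollary}

\title{A short proof of the correspondence between derivations and automorphisms of Noetherian series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagayoko, Krapp, Kuhlmann, Panazzolo and Serra showed that, on an algebra of Noetherian series in characteristic $0$, the exponential is a group isomorphism from the contracting strongly linear derivations onto the strongly linear automorphisms that differ from the identity by a contracting map. We give a short proof in the same generality. The summability of the series involved comes from a criterion for Noetherian orderings and an induction on the length of a word. The Leibniz rule for the logarithm comes from the fact that the powers of an automorphism are automorphisms. We also recover their abstract correspondence and their homomorphism theorem.
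\end{abstract}

\section*{Introduction}

Let $k$ be a field of characteristic $0$. The series
\[
\exp(\partial)=\sum_{n\geqslant 0}\frac{\partial^n}{n!}
\qquad\text{and}\qquad
\log(\sigma)=\sum_{n\geqslant 1}\frac{(-1)^{n+1}}{n}(\sigma-\Id)^n
\]
exchange the locally nilpotent derivations $\partial$ of a $k$-algebra with the automorphisms $\sigma$ for which $\sigma-\Id$ is locally nilpotent. Bagayoko, Krapp, Kuhlmann, Panazzolo and Serra \cite[Theorem~3.13]{BKKPS} proved a counterpart for the algebra $\A=k(\!(M)\!)$ of Noetherian series with exponents in any partially ordered monoid $M$. Hahn fields are a special case. Their theorem says that
\[
\exp\colon(\Der^+_\prec(\A),\ast)\longrightarrow(\Aut(\A),\circ)
\]
is an isomorphism of groups. On the left are the strongly linear derivations that are contracting (they raise exponents), under the Baker--Campbell--Hausdorff operation. On the right are the strongly linear automorphisms $\sigma$ such that $\sigma-\Id$ is contracting. See \cite{Bag} for a general Lie correspondence built on this work.

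The proof has two substantial steps, and we simplify both. The first is to show that the composites of a summable family of contracting maps again form a summable family. This extends Neumann's lemma \cite{Neu} to operators, and results of this kind go back to van der Hoeven \cite[Theorem~6.2]{vdH}. In \cite[Section~3.2]{BKKPS}, a theorem on paths for choice operators is proved by Nash-Williams' method of minimal bad sequences \cite{NW}. Its hypothesis is then checked by a case analysis on subsequences, and its conclusion is translated from paths back to operators. Aschenbrenner, van den Dries and van der Hoeven \cite[Proposition~1.4]{ADH} recently gave a direct proof for a single operator and linearly ordered exponents. They use a minimal bad sequence of paths to control supports, and a second extremal argument to show that each exponent occurs finitely often. The second step is to show that $\log(\sigma)$ is a derivation. In \cite[Proposition~2.9]{BKKPS} this is a calculation with a triply indexed family of coefficients, adapted from Praagman \cite{Praa}.

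In Section~\ref{sec:sums} we recall the formalism of \cite{BKKPS} and prove the rules of calculation that we need. In Section~\ref{sec:abstract} we carry out the second step, for arbitrary ultrafinite summability algebras. A single strongly linear map $L$ on $k[\![X]\!]$ records the failure of the Leibniz rule. If $\sigma$ is multiplicative, then $L$ vanishes at $e^{rX}$ for all $r\in\N$, hence at $X$, and this is the Leibniz rule for $\log(\sigma)$. The use of all the powers $\sigma^r$ is borrowed from the classical argument for locally nilpotent maps (cf.\ \cite[Section~2.1]{vdE}), in which a polynomial in $r$ vanishes on $\N$. The map $L$ makes this idea work when no polynomial is available. We obtain the abstract correspondence \cite[Theorem~2.10]{BKKPS} as Theorem~\ref{th:abstract}.

In Section~\ref{sec:noeth} we carry out the first step (Theorem~\ref{th:words}), for arbitrary partial orderings and arbitrary summable families of operators. We use the following criterion: an ordered set is Noetherian if the complement of each Noetherian subset has a finite basis. This application of Zorn's lemma is a known substitute for minimal bad sequences; see Pouzet \cite[after Theorem~33]{Pou} and Chakir \cite[after Theorem~4.4]{Cha}. Our contribution is to apply it to the set of all terms of the family to be summed. Its hypothesis is then verified by splitting that family in two and using linearity. No paths, choice operators or subsequences enter, and the two conditions for summability are obtained together. The main theorem (Theorem~\ref{th:main}) and the homomorphism theorem (Theorem~\ref{th:Lie}) follow.

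No result of \cite{BKKPS} is assumed. We quote only Higman's equivalent definitions of Noetherian orderings, the usual identities between the formal exponential and logarithm, and, for Theorem~\ref{th:Lie} alone, the Baker--Campbell--Hausdorff theorem.

\subsection*{Conventions and notations}

Vector spaces and algebras are over a fixed field $k$, which has characteristic $0$ in Sections~\ref{sec:abstract} and~\ref{sub:main} and is arbitrary elsewhere. Algebras are associative, and may lack a unit or be non-commutative. We have $0\in\N$. For a linear operator $\phi$, we write $\phi v$ for $\phi(v)$ and $\phi^n$ for the $n$-th iterate.

The set of finite words over a set $J$, including the empty word $\emptyset$, is denoted by $J^\star$. Given operators $(\phi_j)_{j\in J}$, we define $\phi_w$ for $w\in J^\star$ by
\[
\phi_\emptyset=\Id\qquad\text{and}\qquad\phi_{jw}=\phi_j\circ\phi_w .
\]

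\section{Infinite sums of vectors and operators}\label{sec:sums}

\subsection{Summability and strong linearity}

The definitions in this section are those of \cite[Section~1]{BKKPS}, with the axioms grouped differently.

\begin{definition}
An \textbf{ultrafinite summability space} is a vector space $V$ equipped, for each set $I$, with a subspace of $V^I$ of \textbf{summable} families and a linear map $\sum$ from this subspace to $V$, subject to the following rules.
\begin{itemize}
\item[(S1)] Finitely supported families are summable, with their usual sum. Bijective reindexing preserves summability and sums. A disjoint union of two summable families is summable.
\item[(S2)] If $(v_i)_{i\in I}$ is summable and $I=\bigsqcup_j I_j$, then $\sum_i v_i=\sum_j\sum_{i\in I_j}v_i$, and all families on the right are summable.
\item[(S3)] If $(v_i)_i$ is summable and $(c_{\lambda,i})_{\lambda,i}$ is a family of scalars with finitely many non-zero members for each $i$, then $(c_{\lambda,i}v_i)_{\lambda,i}$ is summable.
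\end{itemize}
It is an \textbf{ultrafinite summability algebra} if it is also an algebra and
\begin{itemize}
\item[(SA)] for all summable $(a_i)_i$ and $(b_j)_j$, the family $(a_ib_j)_{i,j}$ is summable, with sum $(\sum_i a_i)(\sum_j b_j)$.
\end{itemize}
\end{definition}

Rule (S3) is the ultrafiniteness axiom of \cite{BKKPS}, with zero terms added.

\begin{example}\label{ex:product}
For a set $S$, call a family in $k^S$ summable if only finitely many of its members are non-zero at each $s\in S$, and sum it coordinatewise. The rules then reduce to properties of finite sums. We use this structure on $k[\![X]\!]=k^{\N}$ and on the algebra $\free{J}=k^{J^\star}$ of power series in non-commuting variables indexed by $J$.
\end{example}

Let $V$ be an ultrafinite summability space. A linear map between two such spaces is \textbf{strongly linear} if it sends summable families to summable families and commutes with their sums. The strongly linear maps $V\to V$ form an algebra $\Lin^+(V)$ under composition.

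A family $(\phi_j)_j$ in $\Lin^+(V)$ is \textbf{summable} if $(\phi_jv_i)_{j,i}$ is summable for every summable family $(v_i)_i$ in $V$. Its sum is the map $v\mapsto\sum_j\phi_jv$, which is strongly linear, as one sees by summing $(\phi_jv_i)_{j,i}$ in both orders. Finite families in $\Lin^+(V)$ are summable by (S1). A subalgebra of $\Lin^+(V)$ is \textbf{closed} if it contains the sum of each summable family of its elements.

The next lemma is standard (cf.\ \cite[Lemma~2.12]{Bag}).

\begin{lemma}\label{lem:comb}
If $(v_s)_{s\in S}$ is summable in $V$, then $L\colon k^S\to V$, $c\mapsto\sum_s c(s)v_s$ is well defined and strongly linear.
\end{lemma}

\begin{proof}
By (S3), the map $L$ is defined, and $(c_\lambda(s)v_s)_{\lambda,s}$ is summable whenever $(c_\lambda)_\lambda$ is. Summing first over $s$ gives $\sum_\lambda L(c_\lambda)$. Summing first over $\lambda$ gives $L(\sum_\lambda c_\lambda)$.
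\end{proof}

\subsection{Substituting operators into power series}

\begin{definition}
A closed subalgebra $\m$ of $\Lin^+(V)$ \textbf{has evaluations} if $(\phi_w)_{w\in J^\star}$ is summable for every summable family $(\phi_j)_{j\in J}$ in $\m$.
\end{definition}

In \cite[Definition~1.39]{BKKPS}, this property is attributed to the algebra $k\Id+\m$.

\begin{lemma}\label{lem:ev}
Let $\m$ have evaluations and let $\phi=(\phi_j)_{j\in J}$ be summable in $\m$. Then
\[
F\longmapsto F(\phi):=\sum_{w\in J^\star}F(w)\,\phi_w
\]
is a morphism of unital algebras $\free{J}\to\Lin^+(V)$ which preserves summability and sums. If $F$ has no constant term, then $F(\phi)\in\m$, and $f(F(\phi))=(f(F))(\phi)$ for all $f\in k[\![X]\!]$.
\end{lemma}

\begin{proof}
For summable families $(F_\lambda)_\lambda$ in $\free{J}$ and $(v_i)_i$ in $V$, the family $(F_\lambda(w)\phi_wv_i)_{\lambda,w,i}$ is summable by (S3). For a single $F$, this says that $(F(w)\phi_w)_w$ is summable. So $F(\phi)$ is defined, and it lies in $\m$ if $F(\emptyset)=0$. In general, summing over $w$ shows that $(F_\lambda(\phi))_\lambda$ is summable. Its sum is $(\sum_\lambda F_\lambda)(\phi)$ by Lemma~\ref{lem:comb}, applied to $(\phi_wv)_w$ for each $v\in V$. Grouping terms by the word $ww'$ gives
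\[
F(\phi)G(\phi)v=\sum_{w,w'}F(w)G(w')\,\phi_{ww'}v=(FG)(\phi)v .
\]
For the last assertion, write $f=\sum_n f_nX^n$ and apply the morphism to the summable family $(f_nF^n)_n$.
\end{proof}

\section{Derivations and multiplicative maps}\label{sec:abstract}

In this section $k$ has characteristic $0$, $A$ is an ultrafinite summability algebra, and $\m\subseteq\Lin^+(A)$ is a closed subalgebra with evaluations. We write $\Der^+(A)$ for the set of $\partial\in\Lin^+(A)$ with $\partial(ab)=(\partial a)b+a(\partial b)$ for all $a,b\in A$, and $\End^+(A)$ for the set of multiplicative maps in $\Lin^+(A)$.

\subsection{Exponentials of operators}

Let $H:=\log(e^Xe^Y)\in\free{X,Y}$ be the Baker--Campbell--Hausdorff series. For $\phi,\psi\in\m$, Lemma~\ref{lem:ev} defines $\exp(\phi)\in\Id+\m$, $\log(\Id+\phi)\in\m$ and
\[
\phi\ast\psi:=H(\phi,\psi)\in\m .
\]
The same lemma transfers to operators the formal identities
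\[
\log(e^X)=X,\quad e^{\log(1+X)}=1+X,\quad e^{rX}e^{sX}=e^{(r+s)X},\quad e^H=e^Xe^Y .
\]
Thus $\exp\colon\m\to\Id+\m$ is a bijection with inverse $\log$, and
\begin{equation}\label{eq:exp}
\exp(r\phi)=\exp(\phi)^r\quad(r\in\mathbb{Z}),\qquad
\exp(\phi\ast\psi)=\exp(\phi)\circ\exp(\psi).
\end{equation}
In particular, $\Id+\m$ is a group of bijections of $A$.

\subsection{The correspondence in summability algebras}

\begin{proposition}\label{prop:Leibniz}
A map $\partial\in\m$ is a derivation if and only if $\sigma:=\exp(\partial)$ is multiplicative.
\end{proposition}

\begin{proof}
Fix $a,b\in A$ and put
\[
d_n:=\partial^n(ab)-\sum_{i+j=n}\binom{n}{i}(\partial^ia)(\partial^jb).
\]
The family $(\partial^nv)_n$ is summable for each $v\in A$, so $(d_n)_n$ is summable by (SA), (S3) and (S2). By Lemma~\ref{lem:comb}, the map
\[
L\colon k[\![X]\!]\longrightarrow A,\qquad\sum_nf_nX^n\longmapsto\sum_nf_nd_n
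\]
is strongly linear. For $r\in\N$, (SA) and \eqref{eq:exp} give
\begin{equation}\label{eq:L}
L(e^{rX})=\sum_n\frac{r^n\partial^n(ab)}{n!}-\sum_{i,j}\frac{r^i\partial^ia}{i!}\cdot\frac{r^j\partial^jb}{j!}
=\sigma^r(ab)-\sigma^r(a)\,\sigma^r(b).
\end{equation}

If $\partial$ is a derivation, then every $d_n$ is zero by the iterated Leibniz rule. So \eqref{eq:L} with $r=1$ shows that $\sigma$ is multiplicative.

If $\sigma$ is multiplicative, then so is every $\sigma^r$. Hence $L$ vanishes at every $e^{rX}$ with $r\in\N$, and by linearity at every $(e^X-1)^n$. By strong linearity, it vanishes at
\[
X=\sum_{n\geqslant1}\frac{(-1)^{n+1}}{n}(e^X-1)^n .
\]
Since $L(X)=d_1=\partial(ab)-(\partial a)b-a(\partial b)$, the map $\partial$ is a derivation.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.10]{BKKPS}}]\label{th:abstract}
The map
\[
\exp\colon(\Der^+(A)\cap\m,\ast)\longrightarrow(\End^+(A)\cap(\Id+\m),\circ)
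\]
is an isomorphism of groups, with inverse $\log$.
\end{theorem}

\begin{proof}
Composites and inverses of multiplicative bijections are multiplicative, so the right-hand side is a subgroup of $\Id+\m$. By \eqref{eq:exp}, the bijection $\exp\colon\m\to\Id+\m$ carries $\ast$ to $\circ$. By Proposition~\ref{prop:Leibniz}, the preimage of that subgroup is $\Der^+(A)\cap\m$.
\end{proof}

\section{The case of Noetherian series}\label{sec:noeth}

It remains to show that Theorem~\ref{th:abstract} applies to contracting maps on Noetherian series.

\subsection{Noetherian orderings}

A partially ordered set $P$ is \textbf{Noetherian} if it has no infinite strictly decreasing sequence and no infinite antichain. Subsets and finite unions of Noetherian subsets are Noetherian. For $Z\subseteq P$, let $\up Z$ be the set of elements that are $\geqslant$ some element of $Z$. We call $Z$ a \textbf{final segment} if $Z=\up Z$. A \textbf{basis} of $Z$ is a subset $B\subseteq Z$ with $Z\subseteq\up B$. Note that $Z$ has a finite basis if and only if $\up Z$ has one.

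By \cite[Theorem~2.1]{Hig}, the following are equivalent: $P$ is Noetherian; every subset of $P$ has a finite basis; every sequence in $P$ has a weakly increasing subsequence.

\begin{lemma}[cf.\ \cite{Pou,Cha}]\label{lem:Zorn}
Suppose that $P\setminus W$ has a finite basis for every Noetherian subset $W\subseteq P$. Then $P$ is Noetherian.
\end{lemma}

\begin{proof}
Otherwise some final segment has no finite basis. A finite basis of the union of a non-empty chain of final segments is a basis of one of them. So Zorn's lemma gives a final segment $U$ which is maximal among those without a finite basis.

Let $Z\subseteq P\setminus U$ be non-empty. By maximality, $\up(U\cup Z)$ has a finite basis, so $U\cup Z$ has a finite basis $B$. No element of $Z$ lies above an element of $U$, so $B\cap Z$ is a basis of $Z$. Thus $P\setminus U$ is Noetherian. Its complement $U$ has no finite basis, contrary to the hypothesis.
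\end{proof}

\subsection{Series and their supports}

Let $\Omega$ be a partially ordered set. The space $\HO$ of \textbf{Noetherian series} consists of the maps $v\colon\Omega\to k$ whose support $\supp v=\{p:v(p)\neq0\}$ is Noetherian. A family $u=(u_i)_{i\in I}$ in $\HO$ is summable if $\bigcup_i\supp u_i$ is Noetherian and each $p\in\Omega$ lies in $\supp u_i$ for only finitely many $i$. Sums are taken coordinatewise. Rules (S1)--(S3) hold as in Example~\ref{ex:product}, since all supports involved stay in a finite union of Noetherian sets.

For any family $u=(u_i)_{i\in I}$ in $\HO$, we set
\[
\Supp u:=\{(i,p)\in I\times\Omega: p\in\supp u_i\},
\]
where $I\times\Omega$ is ordered by $(i,p)<(i',p')\Longleftrightarrow p<p'$.

\begin{lemma}[{\cite[Lemma~3.7]{BKKPS}}]\label{lem:Supp}
The family $u$ is summable if and only if $\Supp u$ is Noetherian.
\end{lemma}

\begin{proof}
Project $\Supp u$ onto $S:=\bigcup_i\supp u_i$. Strictly decreasing sequences project and lift along this map. The antichains of $\Supp u$ are the subsets whose image is an antichain. So $\Supp u$ is Noetherian exactly when $S$ is Noetherian and all fibres are finite.
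\end{proof}

Now let $(M,+,<)$ be a \textbf{partially ordered monoid}, so that $p<q$ implies $p+m<q+m$ and $m+p<m+q$. Write $k(\!(M)\!):=\mathbf{H}_Mk$, and let $t^p$ be the indicator function of $p\in M$. We check that the Cauchy product makes $k(\!(M)\!)$ an ultrafinite summability algebra.

Let $a=(a_i)_i$ and $b=(b_j)_j$ be summable. Every sequence of pairs $((i,p),(j,q))$ in $\Supp a\times\Supp b$ has a subsequence which is weakly increasing in both factors. Along it, either successive pairs are equal or $p+q$ strictly increases. By Lemma~\ref{lem:Supp} and (S3), the family $(a_i(p)b_j(q)t^{p+q})_{i,p,j,q}$ is therefore summable. When $a$ and $b$ each have one member, its sum is their Cauchy product. In general, grouping its terms by $(i,j)$ and by $(p,q)$ gives the two sides of (SA).

\subsection{Composites of contracting maps}

\begin{definition}
A map $\phi\in\Lin^+(\HO)$ is \textbf{contracting} if, for all $v\in\HO$ and $q\in\supp\phi v$, there is a $p\in\supp v$ with $p<q$. We write $\Lin^+_\prec(\HO)$ for the set of such maps.
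\end{definition}

In the notation of \cite{BKKPS}, the condition reads $\phi v\prec v$ for all $v\neq0$. It is preserved by scalar multiples, composites and sums of summable families. So $\Lin^+_\prec(\HO)$ is a closed subalgebra of $\Lin^+(\HO)$.

\begin{theorem}[cf.\ {\cite[Theorem~3.11]{BKKPS}}]\label{th:words}
The algebra $\Lin^+_\prec(\HO)$ has evaluations.
\end{theorem}

\begin{proof}
Let $(\phi_j)_{j\in J}$ be summable in $\Lin^+_\prec(\HO)$ and let $(v_i)_{i\in I}$ be summable in $\HO$. Put $u_{w,i}:=\phi_wv_i$ for $(w,i)\in J^\star\times I$. By Lemma~\ref{lem:Supp}, we must show that $P:=\Supp u$ is Noetherian. By Lemma~\ref{lem:Zorn}, it suffices to take a Noetherian subset $W\subseteq P$ and find a finite basis of $U:=P\setminus W$.

Split the terms of $u$ according to this partition:
\[
u_{w,i}=a_{w,i}+b_{w,i},\qquad\Supp a=W,\qquad\Supp b=U .
\]
Since $W$ is Noetherian, $a$ is summable. Since $(\phi_j)_j$ is summable, so is the family $c$ defined by $c_{\emptyset,i}:=v_i$ and $c_{jw,i}:=\phi_ja_{w,i}$. By linearity,
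\[
u_{\emptyset,i}=c_{\emptyset,i}\qquad\text{and}\qquad u_{jw,i}=c_{jw,i}+\phi_jb_{w,i}.
\]
Hence each element of $U\setminus\Supp c$ has the form $(jw,i,q)$ with $q\in\supp\phi_jb_{w,i}$. As $\phi_j$ is contracting, there is a $p<q$ in $\supp b_{w,i}$. Then $(w,i,p)$ is a smaller element of $U$ with a shorter word. By induction on the length of the word, $U\cap\Supp c$ is a basis of $U$. This basis is Noetherian because $c$ is summable. So it has a finite basis, which is a finite basis of $U$.
\end{proof}

\begin{remark}
Let $J\subseteq M$ be a Noetherian set of elements $>0$, and let $\phi_j$ be left multiplication by $t^j$ on $k(\!(M)\!)$. Theorem~\ref{th:words} shows that the family $(t^{j_1+\dots+j_n})$, indexed by the words over $J$, is summable. Neumann's lemma is thus a consequence of the proof above.
\end{remark}

\subsection{The correspondence for Noetherian series}\label{sub:main}

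Let $k$ have characteristic $0$, and let $\A=k(\!(M)\!)$ for a partially ordered monoid $M$. Put $\Der^+_\prec(\A):=\Der^+(\A)\cap\Lin^+_\prec(\A)$. Let $\Aut(\A)$ be the set of strongly linear algebra automorphisms $\sigma$ of $\A$ such that $\sigma-\Id$ is contracting.

\begin{theorem}[{\cite[Theorem~3.13]{BKKPS}}]\label{th:main}
Both $(\Der^+_\prec(\A),\ast)$ and $(\Aut(\A),\circ)$ are groups, and
\[
\exp\colon\Der^+_\prec(\A)\longrightarrow\Aut(\A),\qquad\partial\longmapsto\sum_{n\in\N}\frac{\partial^n}{n!}
\]
is an isomorphism between them, with inverse $\log$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:words}, we may apply Theorem~\ref{th:abstract} with $\m=\Lin^+_\prec(\A)$. The elements of $\Id+\m$ are bijective, and a multiplicative bijection fixes $1$. Therefore $\End^+(\A)\cap(\Id+\m)=\Aut(\A)$.
\end{proof}

The space $\Der^+_\prec(\A)$ is a Lie algebra under the commutator. The Baker--Campbell--Hausdorff theorem \cite[Part~I, Chapter~IV, Section~7]{Serre} states that each homogeneous component $H_n$ of $H$ is a Lie polynomial in $X$ and $Y$ with rational coefficients.

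\begin{theorem}[{\cite[Theorem~3.15]{BKKPS}}]\label{th:Lie}
Let $\mathbb{B}$ be a second algebra of Noetherian series. Let $\Phi\colon\Der^+_\prec(\A)\to\Der^+_\prec(\mathbb{B})$ be a morphism of Lie algebras which preserves summability and sums. Then exactly one group morphism $\Psi\colon\Aut(\A)\to\Aut(\mathbb{B})$ satisfies $\Psi\circ\exp=\exp\circ\,\Phi$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, the only candidate is $\exp\circ\,\Phi\circ\log$, and it is a morphism if $\Phi$ preserves $\ast$. For $\partial,\delta\in\Der^+_\prec(\A)$, Lemma~\ref{lem:ev} gives $\partial\ast\delta=\sum_nH_n(\partial,\delta)$. Each $H_n$ is a Lie polynomial, so
\[
\Phi(\partial\ast\delta)=\sum_n\Phi(H_n(\partial,\delta))=\sum_nH_n(\Phi\partial,\Phi\delta)=\Phi\partial\ast\Phi\delta .\qedhere
\]
\end{proof}

\begin{corollary}[{\cite[Corollary~3.16]{BKKPS}}]
For each $n\geqslant1$, every element of $\Aut(\A)$ has a unique $n$-th root in $\Aut(\A)$. In particular, this group is divisible and has no torsion.
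\end{corollary}

\begin{proof}
By \eqref{eq:exp}, the $n$-th power map corresponds under $\exp$ to multiplication by $n$ on the vector space $\Der^+_\prec(\A)$, which is bijective.
\end{proof}

\end{document}
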